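\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal{H}^{N-1}}
\newcommand{\G}{\mathcal G}
\newcommand{\per}{\mathrm{Per}}

\title[Thermal explosion with Robin conditions]{A comparison result for thermal explosion with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a classical theorem of Bandle, the ball has the lowest explosion threshold among bodies of given volume with Dirichlet boundary conditions. We study the same question for Robin boundary conditions. For the equation $-\Delta u=\lambda e^u$ we prove that in dimensions two and three the ball is the only optimal shape, whatever the Robin parameter. Unlike in Bandle's theorem, there are critical dimensions. For large Robin parameters the ball is optimal for this equation exactly when $N\le9$, and it is optimal for all nondecreasing nonlinearities exactly when $N\le 6$.
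\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$, a bounded open set $\Omega\subset\R^N$, $N\ge2$, with Lipschitz boundary and outer unit normal $\nu$, and a positive nondecreasing function $f\in C^1([0,\infty))$. We are concerned with the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\[1mm]
\dfrac{\partial u}{\partial\nu}+\beta u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
By a solution we mean a nonnegative $u\in H^1(\Omega)\cap L^\infty(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\xi\,dx+\beta\int_{\partial\Omega}u\xi\,d\h=\int_\Omega f(u)\xi\,dx\qquad\text{for all }\xi\in H^1(\Omega).
\end{equation}
Solutions need not exist. When they do, there is a smallest one, called the minimal solution. The \emph{explosion threshold} of $\Omega$ is
\[
\lambda^*(\Omega)=\sup\{\lambda>0:\ \text{\eqref{P} has a solution with $\lambda f$ in place of $f$}\}.
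\]
It is positive, and it is finite if $f$ is superlinear, that is, if $f(t)/t\to\infty$ as $t\to\infty$.

Let $\Omega^\sharp=B_R$ be the ball with center $0$ and volume $|\Omega|$. We compare \eqref{P} with
\begin{equation}\label{Ps}
\begin{cases}
-\Delta v=f(v)&\text{in }\Omega^\sharp,\\[1mm]
\dfrac{\partial v}{\partial\nu}+\beta v=0&\text{on }\partial\Omega^\sharp .
\end{cases}
\end{equation}
Writing $u^\sharp$ for the Schwarz rearrangement of $u$, we prove the following three results.

\begin{theorem}\label{th_point}
Suppose that \eqref{Ps} has a solution, let $v$ be the minimal one, and assume that either
\begin{enumerate}[a)]
\item $2\le N\le6$ and $\beta R\ge N-2$, or
\item $N=3$, $\beta R<1$, $f$ is convex and $f(\min v)\ge\frac{3-\beta R}{2}f(0)$.
\end{enumerate}
Then \eqref{P} has a solution, and the minimal one satisfies
\[
u^\sharp\le v\quad\text{in }\Omega^\sharp .
\]
\end{theorem}

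\begin{theorem}\label{th_lambda}
Let $f$ be superlinear. The inequality
\begin{equation}\label{iso}
\lambda^*(\Omega)\ge\lambda^*(\Omega^\sharp)
\end{equation}
holds, with equality only if $\Omega$ is a ball, in each of the following cases:
\begin{enumerate}[i)]
\item $N=2$, for every $\beta$ and every $f$;
\item $N=3$, for every $\beta$, if $f(t)=e^t$ or $f(t)=(1+t)^m$ with $m>1$;
\item $3\le N\le6$ and $\beta R\ge N-2$, for every $f$;
\item $7\le N\le9$, $f(t)=e^t$ and $\beta R\ge b_N$, where $b_N$ depends only on $N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th_false}
Let $B$ be a ball of radius $R_0$.
\begin{enumerate}[i)]
\item If $N\ge10$, $f(t)=e^t$ and $\beta R_0\ge4$, then \eqref{iso} fails for some connected Lipschitz set $\Omega\subset B$.
\item If $N\ge7$, then for every $\beta>0$ inequality \eqref{iso} fails for some convex superlinear $f$ and some connected Lipschitz set $\Omega\subset B$.
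\end{enumerate}
In both cases $|B\setminus\Omega|$ can be taken arbitrarily small.
\end{theorem}

For $f(t)=\lambda e^t$, Problem \eqref{P} is the Frank-Kamenetskii model \cite{FK} of a self-heating body, with Newton's law of cooling at the surface \cite{Th}. The product $\beta R$ is the Biot number, and no steady temperature exists for $\lambda>\lambda^*(\Omega)$. Theorem \ref{th_lambda} thus says that, in the plane and in space, the ball is the most explosive body of given volume at every Biot number. By Theorem \ref{th_false} the bounds $N\le6$ and $N\le9$ are optimal. The cases that we cannot decide are listed in Section \ref{sec_end}.

For Dirichlet conditions, \eqref{iso} goes back to Bandle \cite{Ba75,Ba80}. It holds for every $N$ and every $f$, as one sees by applying Talenti's theorem \cite{Ta} at each step of the monotone iteration. For Robin conditions, thresholds of special shapes have been computed since \cite{Th}, and approximate formulas for general shapes are given in \cite{BGH}. As far as we know, the validity of \eqref{iso} has remained open, even for $e^t$ in the plane.

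The known Robin results closest to ours concern affine $f$. For $f(t)=1+t$ the threshold is the first eigenvalue, and \eqref{iso} is the inequality of Bossel \cite{Bo} and Daners \cite{Da}. Bucur and Giacomini \cite{BG} extended it to other minima of energy quotients, including the torsional rigidity. Talenti's method was brought to Robin problems by Alvino, Nitsch and Trombetti \cite{ANT}. They compared Lorentz norms for the equation $-\Delta u=h$, and proved $u^\sharp\le v$ for $h\equiv1$ and $N=2$; see \cite{ACNT,AGM} for extensions. The pointwise inequality for $h\equiv1$ has just been obtained for all $N$ and $\beta$ in \cite{X1,X2}. For nonconstant $h$ it is false in general \cite[Example 1]{ANT}, so the Dirichlet proof of \eqref{iso} cannot be repeated.

Our starting point is the idea of \cite{ANT}. One applies the isoperimetric inequality to the whole boundary of a superlevel set, including the part lying on $\partial\Omega$. That part is controlled only after an integration with respect to the level, and a Gronwall argument concludes. We keep the integrated boundary term as a second unknown and give it a suitable weight. This leads to a condition on $v$ alone which guarantees $u^\sharp\le v$ (Lemma \ref{lem_linear}). We then derive the condition from the stability of the minimal solution. Playing stability against the equation for $v'$ is an idea of Cabr\'e and Capella \cite{CC}. The exponent $1+\sqrt{N-1}-N/2$, whose sign singles out $N\le6$, is that of the gradient estimate of Villegas \cite{Vi}.

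Section \ref{sec_not} fixes the notation and recalls some facts on minimal solutions. Theorems \ref{th_point} and \ref{th_lambda} are proved in Section \ref{sec_proof}, and Theorem \ref{th_false} in Section \ref{sec_false}. Section \ref{sec_end} contains open problems and two examples.

\section{Notation and Preliminaries}\label{sec_not}

We write $P(r)=\h(\partial B_r)$.

\begin{definition}
For a bounded measurable $h\ge0$ on $\Omega$ we set
\[
h^*(s)=\inf\{t\ge0:\ |\{h>t\}|\le s\},\qquad h^\sharp(x)=h^*(|B_{|x|}|)\quad(x\in\Omega^\sharp).
\]
\end{definition}

Rearrangement preserves order and commutes with continuous nondecreasing functions. By the Hardy--Littlewood inequality, $\int_Eh\le\int_0^{|E|}h^*$ for measurable $E\subset\Omega$.

For $h\in L^\infty(\Omega)$ let $\G h$ be the weak solution of $-\Delta u=h$ with the boundary condition in \eqref{P}. The operator $\G$ preserves order, and $\G h\in C(\overline\Omega)$ by \cite{Ni}. On each component of $\Omega$ the first Robin eigenfunction lies between two positive constants \cite{AEG}. Hence $\min_{\overline\Omega}\G1>0$.

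A supersolution of \eqref{P} is a nonnegative function in $H^1(\Omega)\cap L^\infty(\Omega)$ which satisfies \eqref{weak} with $\ge$ for all $\xi\ge0$. As in \cite{KC}, the sequence
\begin{equation}\label{iter}
u_0=0,\qquad u_{n+1}=\G f(u_n)
\end{equation}
is nondecreasing and lies below every supersolution. If it is uniformly bounded, its limit is the minimal solution. In particular, solutions exist for all $0<\lambda<\lambda^*(\Omega)$, and the minimal one increases with $\lambda$. A minimal solution is stable:
\begin{equation}\label{stab}
\int_\Omega f'(u)\xi^2\,dx\le\int_\Omega|\nabla\xi|^2dx+\beta\int_{\partial\Omega}\xi^2\,d\h\qquad\text{for all }\xi\in H^1(\Omega).
\end{equation}
Otherwise we could subtract from $u$ a small nonnegative first eigenfunction of the linearized problem and get a smaller supersolution.

Radial functions are regarded as functions of $r=|x|$. Let $h_0$ be radial, positive and continuous in $\overline{B_R}$, and let $v$ solve $-\Delta v=h_0$ in $B_R$ with the Robin condition. We set
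\[
g=-v',\qquad k=\frac vg,\qquad v_m=v(R)=\min v .
\]
Then $P(r)g(r)=\int_{B_r}h_0$ and $g(R)=\beta v_m$. For a constant $q\ge0$ let $\ell_q$ be the solution of
\begin{equation}\label{ell}
\ell'=-1+\frac{N-1}{r}\,\ell-q\ell^2,\qquad \ell(R)=\frac1\beta .
\end{equation}
The function $\ell_0$ is positive on $(0,R]$, and for $N\ge3$
\begin{equation}\label{ell0}
\ell_0(r)=\frac r{N-2}+\Big(\frac1\beta-\frac R{N-2}\Big)\Big(\frac rR\Big)^{N-1}.
\end{equation}
The function $k$ solves \eqref{ell} with $h_0/v$ in place of $q$. By comparison, if $qv\le h_0$ then $\ell_q$ exists on $(0,R]$ and
\begin{equation}\label{order}
0<\ell_0\le\ell_q\le k .
\end{equation}

A dilation turns $R$, $\beta$, $f$ into $1$, $\beta R$, $R^2f$. We use it when convenient.

\section{Proof of Theorem \ref{th_point} and Theorem \ref{th_lambda}}\label{sec_proof}

In the first two lemmas $h\in L^\infty(\Omega)$ is bounded below by a positive constant, $u=\G h$, $u_m=\min u>0$ and $M=\max u$. For $0\le t<M$ we set
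\begin{gather*}
U_t=\{x\in\Omega:u>t\},\qquad \mu(t)=|U_t|=|B_{\rho(t)}|,\\
\sigma(t)=\h(\{x\in\partial\Omega:u>t\}),\qquad
S(t)=\int_t^M\sigma(\tau)\,d\tau=\int_{\partial\Omega}(u-t)_+\,d\h,\\
\theta(t)=\frac{\sigma(t)}{P(\rho(t))},\qquad
\gamma(t)=\frac1{P(\rho(t))}\Big(\int_0^{\mu(t)}h^*(s)\,ds-\beta S(t)\Big).
\end{gather*}
We begin with a variant of the level set inequality of \cite{ANT}.

\begin{lemma}\label{lem_level}
The function $\mu$ is absolutely continuous. For a.e. $t\in(0,M)$ we have $\gamma>0$, $\beta t\theta\le\gamma$, and
\begin{equation}\label{fund}
1+\gamma\rho'\le\theta\Big(2-\frac{\beta t}{\gamma}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $u\in W^{2,s}_{\rm loc}(\Omega)$ for all finite $s$, and $\Delta u<0$. Hence $u\in C^1(\Omega)$ and $|\{\nabla u=0\}|=0$. Let $\Gamma_t=\{x\in\Omega:u=t\}$. By the coarea formula $\mu$ is absolutely continuous and $-\mu'(t)=\int_{\Gamma_t}|\nabla u|^{-1}d\h$ for a.e. $t$.

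Test the equation with $(u-t)_+$ and differentiate with respect to $t$. With $I(t)=\int_{\Gamma_t}|\nabla u|\,d\h$, we get for a.e. $t$
\[
I+\beta\int_{\partial\Omega\cap\{u>t\}}u\,d\h=\int_{U_t}h\,dx\le\int_0^{\mu}h^*(s)\,ds.
\]
The boundary integral equals $t\sigma+S$. Writing $P=P(\rho(t))$, we obtain
\[
0\le I\le P\,(\gamma-\beta t\theta).
\]
The isoperimetric and Cauchy--Schwarz inequalities give, for a.e. $t$,
\[
P\le\per(U_t)\le\sigma+\h(\Gamma_t)\le\sigma+\sqrt{-\mu' I}.
\]
Since $\mu'=P\rho'$, it follows that $1\le\theta+\sqrt{(-\rho')(\gamma-\beta t\theta)}$. If $\gamma$ vanished, so would $\theta$, and this inequality would fail. Thus $\gamma>0$, and by the arithmetic--geometric mean inequality
\[
2\le2\theta-\gamma\rho'+\Big(1-\frac{\beta t\theta}\gamma\Big).
\]
This is \eqref{fund}.
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{lem_linear}
Let $h_0$ and $v$ be as in Section \ref{sec_not}, and let $q\ge0$ satisfy $qv\le h_0$. Assume that
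\begin{equation}\label{source}
h^\sharp\le h_0-q\,(v-u^\sharp)_+\quad\text{in }\Omega^\sharp
\end{equation}
and that
\begin{equation}\label{cond}
k+\ell_q\ge\frac2\beta\quad\text{in }(0,R].
\end{equation}
Then $u^\sharp\le v-\varepsilon$ in $\Omega^\sharp$, where
\[
\varepsilon=u_m\Big(\frac{\per(\Omega)}{P(R)}-1\Big)\exp\Big(-\frac{2\max g}{\beta u_m}\Big)\ge0 .
\]
\end{lemma}

\begin{proof}
In this proof $v$, $g$, $k$, $h_0$, $P$ and $\ell=\ell_q$ are evaluated at $\rho(t)$, and primes denote derivatives in $t$. Set
\[
D=g-\gamma,\qquad V=t-v+\ell D .
\]
Both functions are locally absolutely continuous on $[0,M)$. By \eqref{source},
\[
PD=\int_{B_\rho}h_0\,dx-\int_0^\mu h^*(s)\,ds+\beta S\ge0 .
\]
Since $u^*(\mu(t))\le t$ and $\rho'\le0$, assumption \eqref{source} also gives, for a.e. $t$,
\[
(PD)'=\big(h_0-h^*(\mu)\big)P\rho'-\beta\sigma\le q(v-t)P\rho'-\beta\sigma .
\]
By \eqref{ell} we have $(\ell/P)'=-(1+q\ell^2)\rho'/P$. Therefore
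\begin{align*}
V'&\le1+g\rho'-(1+q\ell^2)D\rho'+q\ell(v-t)\rho'-\beta\ell\theta\\
&=1+\gamma\rho'-\beta\ell\theta-q\ell\rho'V,
\end{align*}
and \eqref{fund} yields
\begin{equation}\label{dV}
V'+q\ell\rho'V\le\theta\Big(2-\beta\ell-\frac{\beta t}\gamma\Big).
\end{equation}

We estimate the right hand side. From $\ell\le k$ and $D\ge0$ we get
\[
0<k\gamma=v-kD\le v-\ell D=t-V .
\]
If $V\ge0$, then $t/\gamma\ge k$ and the right hand side of \eqref{dV} is nonpositive by \eqref{cond}. If $V<0$, put $s=t/(t-V)\in(0,1)$. Then $t/\gamma\ge sk$, and so
\[
2-\beta\ell-\frac{\beta t}\gamma\le2-s\beta(\ell+k)\le2(1-s)\le\frac{2|V|}t .
\]
Moreover $\theta\le\gamma/(\beta t)\le\max g/(\beta t)$. Hence the function $W=V\exp\big(-q\int_{\rho}^R\ell_q(r)\,dr\big)$ satisfies
\[
W'\le\frac C{t^2}\max\{-W,0\},\qquad C=\frac{2\max g}\beta .
\]

At $t=u_m$ we have $\rho=R$. Since $\beta\int_{\partial\Omega}u\,d\h=\int_\Omega h\,dx$, we also have $P(R)\gamma(u_m)=\beta u_m\per(\Omega)$. Thus
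\[
W(u_m)=-u_m\Big(\frac{\per(\Omega)}{P(R)}-1\Big)\le0 .
\]
Comparison with the corresponding differential equation gives
\[
W(t)\le W(u_m)\,e^{C/t-C/u_m}\le-\varepsilon\qquad\text{for }u_m\le t<M .
\]
Consequently $t-v(\rho(t))\le V(t)\le W(t)\le-\varepsilon$ for these $t$.

Finally let $x\in\Omega^\sharp$. Then $u^\sharp(x)>u_m$, because $\mu$ is continuous. For $u_m\le t<u^\sharp(x)$ we have $|x|<\rho(t)$, hence $t\le v(x)-\varepsilon$. We conclude by letting $t\uparrow u^\sharp(x)$.
\end{proof}

From now on $v$ is the minimal solution of \eqref{Ps}, which is radial by \eqref{iter}, and $h_0=f(v)$. We call $q\ge0$ \emph{admissible} if
\[
f(t)\le f(s)-q(s-t)\qquad\text{whenever }0\le t\le s\text{ and }v_m\le s\le v(0).
\]
The value $q=0$ is always admissible. For every admissible $q$ we have $q\le f'(v)$ and $f(0)\le f(v)-qv$.

\begin{lemma}\label{lem_iter}
Assume \eqref{cond} for an admissible $q$. Then there is $\delta\ge0$, positive unless $\Omega$ is a ball, such that \eqref{P} with $(1+\delta)f$ in place of $f$ has a solution $u$ with $u^\sharp\le v$.
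\end{lemma}

\begin{proof}
Set $c=f(0)\min\G1$ and
\begin{gather*}
\varepsilon_0=c\Big(\frac{\per(\Omega)}{P(R)}-1\Big)\exp\Big(-\frac{4\max g}{\beta c}\Big),\\
\eta=\min\Big\{1,\frac{\varepsilon_0}{v(0)}\Big\},\qquad\delta=\frac{\eta f(0)}{f(v(0))}.
\end{gather*}
By the equality case of the isoperimetric inequality, $\delta>0$ unless $\Omega$ is a ball. Let $u_n$ be the sequence \eqref{iter} for $(1+\delta)f$. It suffices to prove by induction that $u_n^\sharp\le v$.

Assume this for some $n$, and let $h=(1+\delta)f(u_n)$ and $u=u_{n+1}$. Since $u_n^\sharp\le\min\{u^\sharp,v\}$,
\begin{align*}
h^\sharp&\le f(v)-q(v-u^\sharp)_++\eta f(0)\\
&\le(1+\eta)f(v)-q\big((1+\eta)v-u^\sharp\big)_+ .
\end{align*}
In the last step we used $f(0)\le f(v)-qv$. Multiplying $v$ and $h_0$ by $1+\eta$ does not change $k$, so Lemma \ref{lem_linear} applies to $(1+\eta)v$. As $u_m\ge c$ and $\eta\le1$, it gives $u^\sharp\le(1+\eta)v-\varepsilon_0\le v$.
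\end{proof}

It remains to verify \eqref{cond}, and here stability enters. Let $z$ solve
\[
z''+\frac{N-1}rz'+f'(v)z=0,\qquad z(0)=1,\quad z'(0)=0 .
\]

\begin{lemma}\label{lem_radial}
The function $z$ is positive and nonincreasing on $[0,R]$. Set
\[
a=1-\frac{rg'}g=N-\frac{rf(v)}g,\qquad p=-\frac{rz'}z,\qquad J=1+p-a .
\]
Then on $(0,R]$, for every admissible $q$,
\begin{gather}
0\le a<N,\qquad a\le p\le\frac r{\ell_q},\label{ap}\\
k'=-1+\frac{a-1}r\,k,\qquad \frac{rJ'}J=J+\frac{N-1}J-N+2a.\label{kJ}
\end{gather}
\end{lemma}

\begin{proof}
If $z$ had a first zero $r_0\le R$, the function equal to $z$ in $B_{r_0}$ and to $0$ outside would give equality in \eqref{stab}. It would then be a first eigenfunction of the linearized Robin problem, although such a function cannot vanish in $\overline{B_R}$. So $z>0$, and $z'\le0$ by the equation. Taking $\xi=z$ in \eqref{stab} we find $p(R)\le\beta R$.

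The functions $p/r$ and $1/\ell_q$ solve $y'=A+y^2-(N-1)y/r$, with $A=f'(v)$ and $A=q\le f'(v)$ respectively. Comparing them backwards from $R$ we get $p\le r/\ell_q$.

The two expressions of $a$ agree because $g'+(N-1)g/r=f(v)$. Since $f(v)$ is positive and nonincreasing in $r$, we have $g\ge rf(v)/N>0$. Hence $0\le a<N$, and $g/r$ is nonincreasing. Differentiating the equation for $g$ and using the one for $z$, we obtain
\begin{equation}\label{wr}
\big(r^{N-2}gzJ\big)'=\big(r^{N-1}(g'z-gz')\big)'=(N-1)r^{N-2}\,\frac{gz}r .
\end{equation}
As $gz/r$ is nonincreasing, integration from $0$ gives $J\ge1$, that is, $a\le p$. The second identity in \eqref{kJ} follows by expanding the left hand side of \eqref{wr}. The first one follows from $k=v/g$.
\end{proof}

\begin{lemma}\label{lem_cond}
Condition \eqref{cond} holds for some admissible $q$ in cases a) and b) of Theorem \ref{th_point}, and also when
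\begin{enumerate}
\item[c)] $7\le N\le9$, $f(t)=\lambda e^t$ and $\beta R\ge b_N$, with $b_N$ depending only on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case a).} We take $q=0$, write $\ell=\ell_0$, and set
\[
\Lambda=2\ell+\frac{k-\ell}{\sqrt J},\qquad j=N-1-\frac r\ell .
\]
We have $j\le1$. This is clear if $N=2$, and for $N\ge3$ it follows from \eqref{ell0} and $\beta R\ge N-2$. By \eqref{ell} and \eqref{kJ},
\[
r\ell'=j\ell,\qquad r(k-\ell)'=(a-1)(k-\ell)-(N-a)\ell,
\]
and therefore
\[
r\Lambda'=\ell\Big(2j-\frac{N-a}{\sqrt J}\Big)-\frac{k-\ell}{2\sqrt J}\Big(J+\frac{N-1}J-(N-2)\Big).
\]
The last parenthesis is at least $2\sqrt{N-1}-(N-2)$, which is positive for $N\le6$. The first parenthesis is negative if $j\le0$. If $0<j\le1$, then \eqref{ap} gives
\[
N-a=N-1-p+J\ge j+J\ge2\sqrt{jJ}\ge2j\sqrt J,
\]
so it is nonpositive in this case too. Hence $\Lambda'\le0$. Since $J\ge1$ and $k\ge\ell$, we conclude that $k+\ell\ge\Lambda\ge\Lambda(R)=2/\beta$.

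\medskip
\emph{Case b).} Let $R=1$, so that $\beta<1$, and take $q=\beta(1-\beta)$. By \eqref{ap} we have $a(1)\le\beta$, hence $f(v_m)=(3-a(1))\beta v_m\ge(3-\beta)\beta v_m$. The assumption on $f(v_m)$ then gives
\[
f(v_m)-f(0)\ge\frac{1-\beta}{3-\beta}f(v_m)\ge qv_m .
\]
By convexity $q$ is admissible.

Set $K=\beta k$, $L=\beta\ell_q$ and $d=1/r-1/\ell_q$. By \eqref{ell0} and \eqref{order},
\[
\frac1r\ge d\ge\frac1r-\frac1{\ell_0}=\frac{1-\beta}{\beta+(1-\beta)r}\ge1-\beta .
\]
From \eqref{ell}, \eqref{ap} and \eqref{kJ} we get
\[
K'\le-\beta-dK,\qquad L'=\beta+2dL-(1-\beta)L^2 .
\]
As $K(1)=1$, the first inequality gives $K\ge1$, then $K'\le-1$, and so $K\ge2-r$.

Let $Y=2-K-L$. At a point where $Y>0$ we have $L<r$, and hence $d=1/r-\beta/L\le(1-\beta)/L$. Since $3L-2\le L^3$, at such a point
\[
-Y'\le d\,(3L-2+Y)-(1-\beta)L^2\le dY\le\frac Yr .
\]
Thus $rY$ is nondecreasing wherever it is positive. As $Y(1)=0$, we have $Y\le0$, which is \eqref{cond}.

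\medskip
\emph{Case c).} Let $R=1$ and $q=0$. Let $\Psi$ be the radial solution of $-\Delta\Psi=e^\Psi$ in $\R^N$ with $\Psi(0)=0$. For $3\le N\le9$ the function $s\Psi'(s)$ oscillates around $-2$ as $s\to\infty$, see \cite{JL}. Let $s_N$ be the first point where it equals $-2$, and set
\[
c_N=e^{\Psi(s_N)},\qquad b_N=\max\Big\{N-2,\frac8{3c_N}\Big\}.
\]
We have $v(r)=v(0)+\Psi(Ar)$ with $A^2=\lambda e^{v(0)}$, and scale invariance gives $z=1-rg/2$. Since $z>0$, we have $A<s_N$. Hence $c_NA^2\le f(v)\le A^2$, and $c_NA^2r\le Ng\le A^2r$. For $r\le1/2$ this yields
\[
k(r)\ge\frac1{g(r)}\int_r^1g(s)\,ds\ge c_N\frac{1-r^2}{2r}\ge\frac{3c_N}4\ge\frac2\beta .
\]
Let now $r\ge1/2$. The function $rg=2-2z$ is nondecreasing, so
\[
k(r)=\frac1{g(r)}\Big(\frac{g(1)}\beta+\int_r^1g(s)\,ds\Big)\ge\frac r\beta+r\log\frac1r\ge\frac r\beta+\frac{1-r}2 .
\]
Also $\ell_0\ge r/\beta$ by \eqref{ell0}. As $\beta\ge4$, \eqref{cond} follows.
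\end{proof}

\begin{proof}[Proof of Theorem \ref{th_point}]
By Lemma \ref{lem_cond} we can apply Lemma \ref{lem_iter}. The function it provides is a supersolution of \eqref{P}. Hence the minimal solution exists and lies below it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_lambda}]
Write $\lambda^*=\lambda^*(\Omega^\sharp)$. For $\lambda<\lambda^*$ let $v_\lambda$ be the minimal solution in $\Omega^\sharp$ with nonlinearity $\lambda f$. We claim that it satisfies $k\ge1/\beta$. In cases a) and c) of Lemma \ref{lem_cond} this follows from \eqref{cond} and \eqref{order}. The only other case is $N=3$, $\beta R<1$. Then $a\le r/\ell_0\le1$ by \eqref{ap} and \eqref{ell0}, so $k'<0$ by \eqref{kJ}, and the claim follows again.

Consequently $v_\lambda(0)\le e^{\beta R}v_\lambda(R)$. Integrating the equation we also get
\[
\lambda|\Omega|f(v_\lambda(R))\le\beta P(R)v_\lambda(R).
\]
As $f$ is superlinear, $v_\lambda$ stays bounded when $\lambda\uparrow\lambda^*$. So the problem in $\Omega^\sharp$ has a solution for $\lambda=\lambda^*$ as well. Let $v$ be the minimal one.

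If Lemma \ref{lem_cond} applies to $\lambda^*f$ and $v$, then Lemma \ref{lem_iter} gives $\lambda^*(\Omega)\ge(1+\delta)\lambda^*$, with $\delta>0$ unless $\Omega$ is a ball. This proves i), iii) and iv).

For ii) we may assume $R=1$ and $\beta<1$, and by case b) it suffices to check that $f(v_m)\ge\frac32f(0)$. The derivative of $v'(1)+\beta v(1)$ with respect to the initial value $v(0)$ is $z'(1)+\beta z(1)$. It must vanish, since otherwise the implicit function theorem would give radial solutions for some $\lambda>\lambda^*$. By scale invariance, $z$ is a multiple of $2-rg$ if $f(t)=e^t$, and a multiple of $\frac2{m-1}(1+v)-rg$ if $f(t)=(1+t)^m$. Using $(rg)'=(2-a)g$ and $g(1)=\beta v_m$, the equality $z'(1)+\beta z(1)=0$ becomes
\[
\big(2+\beta-a(1)\big)v_m=2,\qquad\text{respectively}\qquad\big(2+\beta-a(1)\big)v_m=\frac2{m-1}.
\]
Thus $v_m\ge\frac23$, respectively $v_m\ge\frac2{3(m-1)}$. In both cases $f(v_m)\ge\frac53f(0)$.
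\end{proof}

\section{High dimensions (proof of Theorem \ref{th_false})}\label{sec_false}

In high dimensions a stable radial solution can be so steep near the center that a Robin wall placed there acts as an insulator. We exploit this by enclosing the center in a small, almost closed cavity. We may assume $B=B_1$.

First we observe that, for superlinear $f$,
\begin{equation}\label{mono}
\lambda^*(B_s)>\lambda^*(B_1)\qquad\text{for }0<s<1 .
\end{equation}
Indeed, if $v$ is a radial solution in $B_1$ for $\lambda f$, then $v_m+s\,(v(x/s)-v_m)$ is a supersolution in $B_s$ for $(\lambda/s)f$. So it is enough to find $\Omega\subset B_1$ with $|\Omega|<|B_1|$ and $\lambda^*(\Omega)\le\lambda^*(B_1)$.

Write $x=(x_1,x')$. For $0<\tau<1/8$ and $0<\epsilon<1$ set
\[
H=\big\{\tfrac12\le|x|\le\tfrac34\big\}\setminus\{x_1>0,\ |x'|<\tau\},\qquad\Omega_\epsilon=B_1\setminus\epsilon H .
\]
The set $\Omega_\epsilon$ is connected and Lipschitz.

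\begin{lemma}\label{lem_cavity}
Let $N\ge3$ and let $f$ be convex. Let $w\in C^2([\epsilon,1])$ be a positive radial solution of $-\Delta w=f(w)$, with $w'(1)+\beta w(1)=0$ and $r^2f'(w)\le Q$. Assume that the solution of
\begin{equation}\label{chi}
r\chi'=r^2f'(w)-\chi(N-2-\chi),\qquad\chi(1)=\beta,
\end{equation}
exists on $[\epsilon,1]$ and satisfies $\chi\ge\alpha>0$, and that $T_\epsilon=w(\epsilon)-\epsilon|w'(\epsilon)|/\alpha\ge0$. If \eqref{P} has a solution in $\Omega_\epsilon$ and $C\epsilon<1$, then
\begin{equation}\label{cav}
\epsilon^2f'\big((1-C\epsilon)T_\epsilon\big)\le C_N\big(\tau^{N-2}+\beta\epsilon\big).
\end{equation}
Here $C$ depends only on $N,\beta,\tau,Q,\alpha$, and $C_N$ only on $N$.
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be the harmonic function in $\R^N\setminus H$ which vanishes at infinity and satisfies $\partial\zeta/\partial\nu=1$ weakly on $\partial H$, with $\nu$ pointing into $H$. It is bounded, and $\zeta+|x||\nabla\zeta|\le C_0|x|^{2-N}$ for $|x|\ge1$. The function
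\[
\zeta_\epsilon(x)=\beta\epsilon\,\zeta(x/\epsilon)+C_0\epsilon^{N-1}
\]
is harmonic in $\Omega_\epsilon$, and $\partial\zeta_\epsilon/\partial\nu+\beta\zeta_\epsilon$ is at least $\beta$ on $\partial(\epsilon H)$ and at least $0$ on $\partial B_1$. Moreover $\zeta_\epsilon\le C_1\epsilon\min\{1,(\epsilon/r)^{N-2}\}$, where $C_1=C_1(N,\beta,\tau)$.

Let $u$ be the minimal solution in $\Omega_\epsilon$, and let $\underline u(r)=\min_{|x|=r}u$ for $\epsilon\le r\le1$. Let $\varphi$ solve the linear Robin problem in $B_1$ with source $f(\underline u)$ for $r>\epsilon$ and $0$ for $r<\epsilon$. Then $\varphi$ is radial and $C^1$, and it equals a constant $\varphi_0>0$ in $B_\epsilon$. The comparison principle in $\Omega_\epsilon$ gives
\begin{equation}\label{below}
u\ge\varphi-\varphi_0\zeta_\epsilon\ge\varphi-C_1\epsilon\varphi_0\min\{1,(\epsilon/r)^{N-2}\}.
\end{equation}
Set $y=w-\varphi$. By convexity and \eqref{below}, for $\epsilon<r<1$,
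\[
-\Delta y\le f'(w)(w-\underline u)\le f'(w)y+QC_1\varphi_0\,\epsilon^{N-1}r^{-N}.
\]
The function $\psi(r)=\exp\big(-\int_\epsilon^r\chi(s)\,ds/s\big)$ solves $-\Delta\psi=f'(w)\psi$, and $0<\psi\le(\epsilon/r)^\alpha$. Hence
\[
\big(r^{N-1}(y\psi'-y'\psi)\big)'\le QC_1\varphi_0\,\epsilon^{N-1}\,\frac{(\epsilon/r)^\alpha}r .
\]
Both $y$ and $\psi$ satisfy the Robin condition at $r=1$, and $\varphi'(\epsilon)=0$. Integrating over $(\epsilon,1)$ we obtain
\[
\chi(\epsilon)\big(w(\epsilon)-\varphi_0\big)\le\epsilon|w'(\epsilon)|+\frac{QC_1}\alpha\,\epsilon\varphi_0 .
\]
Since $\chi\ge\alpha$, this implies $T_\epsilon\le(1+QC_1\epsilon/\alpha^2)\varphi_0$. With $C=C_1(1+Q/\alpha^2)$, inequality \eqref{below} now gives
\[
u\ge(1-C\epsilon)T_\epsilon\quad\text{in }B_{\epsilon/2}.
\]

Let $x_0=(\epsilon/2,0)$. Define $\xi(x)=\min\big\{1,\big(\frac{|x-x_0|}{2\tau\epsilon}-1\big)_+\big\}$ in $B_{\epsilon/2}$, and $\xi=0$ in the rest of $\Omega_\epsilon$. This function vanishes near the opening of the cavity, so it belongs to $H^1(\Omega_\epsilon)$. It equals $1$ on half of $B_{\epsilon/2}$. Up to dimensional constants, $\int|\nabla\xi|^2$ is at most $(\tau\epsilon)^{N-2}$ and $\int_{\partial\Omega_\epsilon}\xi^2$ is at most $\epsilon^{N-1}$. As $f'$ is nondecreasing, \eqref{stab} gives \eqref{cav}.
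\end{proof}

We shall use two remarks on \eqref{chi}, both consequences of comparison with constants. As $r$ decreases, $\chi$ never exceeds $\max\{\beta,N-2\}$. Moreover, if $\chi(r_0)\ge\alpha$ and $\alpha(N-2-\alpha)\ge Q$, then $\chi$ exists and satisfies $\chi\ge\alpha$ for all $r\le r_0$.

\begin{proof}[Proof of Theorem \ref{th_false}]
i) We use the classical singular solution \cite{JL,BV},
\[
w=\frac2\beta-2\log r,\qquad\lambda_0=2(N-2)e^{-2/\beta}.
\]
It satisfies $-\Delta w=\lambda_0e^w=2(N-2)r^{-2}$ and the Robin condition at $r=1$. Following \cite{BCMR}, for $0<s<1$ let $\Phi(t)=-\log(1-s+se^{-t})$. Then $\Phi$ is concave, $\Phi(0)=0$ and $\Phi'(t)=se^{\Phi(t)-t}$. It follows that $\Phi(w)$ is a smooth supersolution in $B_1$ for $s\lambda_0e^t$. Hence $\lambda^*(B_1)\ge\lambda_0$.

We apply Lemma \ref{lem_cavity} to $\lambda_0e^t$, with $Q=2(N-2)$. We can take $\alpha=4$, because $\beta\ge4$ and $4(N-6)\ge Q$ for $N\ge10$. Then $T_\epsilon=w(\epsilon)-\frac12$. Fix $\tau$ with $C_N\tau^{N-2}<Q/e$. For small $\epsilon$ we have $(1-C\epsilon)T_\epsilon\ge w(\epsilon)-1$, so the left hand side of \eqref{cav} is at least $Q/e$, and \eqref{cav} fails. Thus $\lambda^*(\Omega_\epsilon)\le\lambda_0$, and \eqref{mono} concludes.

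\medskip
ii) For $N\ge7$ we have $N-1<(N-2)^2/4$. So we can fix $\kappa\in(0,1)$ with
\[
Q=(2-\kappa)(N-2+\kappa)\le\frac{(N-2)^2}4 .
\]
For $\delta>0$ let $w=T-r^2-\delta r^\kappa$, where $T=1+\delta+(2+\delta\kappa)/\beta$. This function is positive and satisfies the Robin condition at $r=1$. The identity
\[
F(w)=-\Delta w=2N+\delta\kappa(N-2+\kappa)r^{\kappa-2}
\]
defines a function $F$ on $[w(1),T)$, and
\begin{equation}\label{Fprime}
F'(w(r))=\frac Q{r^2}\,\frac{\delta\kappa}{\delta\kappa+2r^{2-\kappa}} .
\end{equation}
Hence $F$ is increasing and convex. We extend it to $[0,w(1)]$ by an exponential, so that it stays positive, increasing, convex and $C^1$.

Consider \eqref{chi} with \eqref{Fprime} in place of $f'(w)$. For $\delta=0$ its solution is $r/\ell_0$, which is positive and tends to $N-2$ as $r\to0$. By continuous dependence we can fix $r_0$ and $\delta>0$ such that $\chi>0$ on $[r_0,1]$ and $\chi(r_0)>(N-2)/2$. Then $\chi\ge(N-2)/2$ on $(0,r_0]$, so $\alpha=\inf_{(0,1]}\chi$ is positive.

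Given $\epsilon$, put $t_\epsilon=w(\epsilon)$. Define $f=F$ on $[0,t_\epsilon]$ and
\[
f(t)=F(t_\epsilon)+F'(t_\epsilon)(t-t_\epsilon)+(t-T)_+^2\qquad\text{for }t\ge t_\epsilon .
\]
This $f$ is $C^1$, convex and superlinear, and $f\le F$ on $[0,T)$. Hence $w\in H^2(B_1)\cap L^\infty(B_1)$ is a supersolution for $f$, and $\lambda^*(B_1)\ge1$.

On the other hand $T_\epsilon\ge T-C_2\epsilon^\kappa$, with $C_2\ge\delta$ independent of $\tau$ and $\epsilon$. Define $A>1$ by $\delta A^\kappa=2C_2$, and fix $\tau$ with $C_N\tau^{N-2}<Q/(2A^2)$. Since $\kappa<1$, for small $\epsilon$ we have
\[
(1-C\epsilon)T_\epsilon\ge T-2C_2\epsilon^\kappa\ge w(A\epsilon).
\]
By \eqref{Fprime} the left hand side of \eqref{cav} is then at least $Q/(2A^2)$, and \eqref{cav} fails for small $\epsilon$. Thus $\lambda^*(\Omega_\epsilon)\le1$, and \eqref{mono} concludes.
\end{proof}

\section{Conclusions and open problems}\label{sec_end}

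In the plane, Bandle's theorem extends to Robin conditions with no restriction on $\beta$ or $f$. For $N\ge7$ it does not extend. For $3\le N\le6$ and general $f$ we needed $\beta R\ge N-2$. Some restriction is inherent in our method: for $f\equiv1$, condition \eqref{cond} fails near $r=R$ when $\beta R<(N-2)/2$, although $u^\sharp\le v$ holds by \cite{X1,X2}.

\medskip
\noindent{\bf Open Problem 1.} For $3\le N\le6$, does the conclusion of Theorem \ref{th_point} hold for every $f$ when $\beta R<N-2$?

\medskip
For the exponential our answer is complete in dimensions two and three. In higher dimensions it covers large Biot numbers only.

\medskip
\noindent{\bf Open Problem 2.} Let $f(t)=e^t$. Does \eqref{iso} hold for every $\beta$ when $4\le N\le9$? Does it hold for small $\beta R$ when $N\ge10$?

\medskip
We end with two applications in the plane.

\begin{example}
Let $N=2$ and $f(t)=e^t$. The radial solutions are $v(0)-2\log(1+sr^2/R^2)$ with $s>0$, and the boundary condition gives $\lambda R^2=8s(1+s)^{-2}\exp\big(-\frac{4s}{\beta R(1+s)}\big)$. Maximizing in $s$ and using Theorem \ref{th_lambda}, we obtain
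\[
|\Omega|\,\lambda^*(\Omega)\ge\frac{8\pi s\,e^{s-1}}{(1+s)^2},\qquad s=\sqrt{1+\frac4{\beta^2R^2}}-\frac2{\beta R},
\]
with equality only for disks. As $\beta\to\infty$ the right hand side tends to the Dirichlet constant $2\pi$.
\end{example}

\begin{example}
Theorem \ref{th_point} involves only the values of $f$ on $[0,\max v]$. It therefore applies to $f(t)=\lambda(1-t)^{-2}$ and to solutions with maximum less than $1$, which describe an electrostatically actuated membrane with an elastically supported edge. For every $\beta$, the disk has the lowest pull-in voltage among such membranes of given area.
\end{example}

\end{document}
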